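\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title[The spectral picture of a 2-variable weighted shift]{The spectral picture of every 2-variable weighted shift can be read off the graph of its moments}
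\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Taylor spectrum, the Taylor essential spectrum and the Fredholm index of every commuting $2$-variable weighted shift with positive weights. A point lies in the spectrum exactly when a suitably tilted graph of the logarithmic moments has pits, passes or peaks, and the index counts the valleys of this graph. We then show that a jointly hyponormal weighted shift, in any number of variables, has polynomially convex Taylor spectrum, given by an explicit formula. When this spectrum has interior, the spectral picture off the coordinate hyperplanes is that of a subnormal shift. In two variables we also describe what happens on the axes.
\end{abstract}
\maketitle

\section{Introduction}

Let $\T=(T_1,\dots,T_d)$ be a commuting tuple of bounded operators on a complex Hilbert space $\cH$. The tuple is \emph{subnormal} if it extends to a commuting tuple of normal operators. It is (jointly) \emph{hyponormal} if the operator matrix $([T_j^*,T_i])_{i,j=1}^d$ is positive. Subnormal tuples are hyponormal.

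For $\lambda\in\C^d$, the \emph{Koszul complex} of $\T-\lambda$ consists of the spaces $\cH\otimes\Lambda^q\C^d$ with the boundary map $\partial=\sum_i(T_i-\lambda_i)\otimes\iota_i$, where $\iota_i$ is contraction by the $i$-th basis vector. For $d=2$ it is $0\to\cH\to\cH\oplus\cH\to\cH\to0$, with
\[
\partial f=\big(-(T_2-\lambda_2)f,\,(T_1-\lambda_1)f\big),\qquad
\partial(f,g)=(T_1-\lambda_1)f+(T_2-\lambda_2)g .
\]
Write $H_q$ for its homology spaces. The \emph{Taylor spectrum} $\sigma_T(\T)$ is the set of $\lambda$ for which some $H_q$ is nonzero. The tuple $\T-\lambda$ is \emph{Fredholm} if all $H_q$ are finite dimensional, and then $\ind(\T-\lambda):=\sum_q(-1)^q\dim H_q$. The remaining $\lambda$ form the \emph{Taylor essential spectrum} $\sigma_{Te}(\T)$. The two spectra and the index make up the \emph{spectral picture} of $\T$.

We use the following standard facts (\cite{Tay}, \cite{Cu}). Both spectra are compact, the index is locally constant, and $\sigma(p(\T))=p(\sigma_T(\T))$ for every polynomial $p$. A complex of Hilbert spaces is exact (resp.\ Fredholm) if and only if $\Delta:=\partial\partial^*+\partial^*\partial$ is invertible (resp.\ Fredholm).

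Now let $\gamma_k$ $(k\in\Z_+^d)$ be positive numbers with $\gamma_0=1$, and assume that the ratios $\gamma_{k+\ve_i}/\gamma_k$ are bounded, where $\ve_1,\dots,\ve_d$ are the unit vectors. Let $\cH$ be the Hilbert space with orthogonal basis $\{z^k\}$ and $\|z^k\|^2=\gamma_k$, and let $T_i$ be multiplication by $z_i$. We call $\T$ the \emph{$d$-variable weighted shift} with \emph{moments} $\gamma_k$. When $d=2$ and $e_k:=z^k/\sqrt{\gamma_k}$, we have
\[
T_1e_k=\alpha_ke_{k+\ve_1},\quad T_2e_k=\beta_ke_{k+\ve_2},\qquad
\alpha_k^2=\frac{\gamma_{k+\ve_1}}{\gamma_k},\quad \beta_k^2=\frac{\gamma_{k+\ve_2}}{\gamma_k}.
\]
Every commuting shift with bounded positive weights has this form. Since $\T$ is unitarily equivalent to $(\zeta_1T_1,\dots,\zeta_dT_d)$ whenever $|\zeta_i|=1$, we may always assume that the coordinates of $\lambda$ are nonnegative.

\begin{theorem}[Berger's Theorem, \cite{JL}]\label{berger}
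A weighted shift is subnormal if and only if there is a compactly supported probability measure $\mu$ on $\mathbb R_+^d$ with $\gamma_k=\int t^k\,d\mu(t)$ for all $k$.
\end{theorem}

Hyponormality is a local condition on the moments, known for $d=2$ as the Six-point Test (see \cite{CY1}). We need only the following direction.

\begin{lemma}\label{six}
Put $\ve_0:=0$. If $\T$ is a hyponormal weighted shift, then
\[
\sum_{i,j=0}^d c_ic_j\,\gamma_{k+\ve_i+\ve_j}\ge0\qquad(k\in\Z_+^d,\ c_0,\dots,c_d\in\mathbb R).
\]
\end{lemma}

\begin{proof}
Hyponormality means that $\sum_{i,j\ge1}\langle T_ix_j,T_jx_i\rangle\ge\|\sum_jT_j^*x_j\|^2$. For $x_j=c_jz^{k+\ve_j}$ this reads
\[
\sum_{i,j\ge1}c_ic_j\gamma_{k+\ve_i+\ve_j}\ge\gamma_k^{-1}\Big(\sum_{j\ge1}c_j\gamma_{k+\ve_j}\Big)^2 .
\]
Complete the square in $c_0$.
\end{proof}

R.~Curto, P.~Muhly and J.~Xia \cite{CMX} conjectured that a hyponormal pair of commuting subnormal operators is subnormal. Curto and J.~Yoon \cite{CY1} refuted this with $2$-variable weighted shifts. They later found hyponormal shifts with subnormal components whose essential spectrum is disconnected \cite{CY2}. This raises the question of how far the spectral theory of hyponormal shifts can depart from that of subnormal ones. Behind it lies a more basic problem.

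\begin{problem}\label{prob}
Determine the spectral picture of a $2$-variable weighted shift from its weights.
\end{problem}

In one variable the answer is classical (\cite{Ri}, \cite{Sh}). The several-variable theory begins with N.~Jewell and A.~Lubin \cite{JL}. Subnormal shifts were studied by Curto and N.~Salinas \cite{CS}, by Curto and Muhly \cite{CM} and, in two variables, by Curto and K.~Yan \cite{CYa}. Beyond the subnormal case, the descriptions we know of concern special weight diagrams, such as those in \cite{CY2} or those with a core of tensor form \cite{CY3}.

In this paper we solve Problem \ref{prob} in full. Off the axes, regard
\[
\psi_\lambda(k):=\log\big(\sqrt{\gamma_k}/|\lambda^k|\big)
\]
as the height of a landscape over the quadrant. We prove the following (Theorems \ref{main} and \ref{index}).
\begin{itemize}
\item $\lambda\notin\sigma_T(\T)$ if and only if the landscape has no pits, no passes and no peaks, in the uniform sense of Definition \ref{P}.
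\item $\T-\lambda$ is Fredholm if and only if the same holds with finitely many exceptions. In that case $\ind(\T-\lambda)=1-\nu$, where $\nu$ is the number of valleys that descend to $-\infty$.
\end{itemize}
The same criteria apply on the axes, with a different landscape.

In Section \ref{hyp} we turn to hyponormal shifts in any number of variables. We prove that
\[
\sigma_T(\T)=\Big\{\lambda:\ |\lambda^m|\le\lim_{n\to\infty}\gamma_{nm}^{1/2n}\ \text{ for all } m\in\Z_+^d\Big\},
\]
and that $\T-\lambda$ is Fredholm of index $1$ throughout the interior of this set (Theorem \ref{hmain}). Thus, although a hyponormal shift need not be subnormal, off the coordinate hyperplanes it has the spectral picture of a subnormal shift, provided its spectrum meets that region. For $d=2$ we find the rest of the essential spectrum as well (Theorem \ref{axes}). Subnormality of the components does not give these conclusions (Example \ref{sep}). We do not treat non-hyponormal shifts in three or more variables.

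Several ideas come from other subjects. Relating an exponentially weighted complex to critical points goes back to E.~Witten \cite{Wi}. Proving exactness with a chain map that lowers heights follows R.~Bieri and B.~Renz \cite{BR}. We also use the decay of inverses of band matrices \cite{DMS} and the IMS localization method \cite{CFKS}. All the arguments we need are given below.

\section{The Landscape of a Weighted Shift}

\textbf{Construction of the landscape.} Let $d=2$ and $\lambda\ne0$. We define a complex $X$, whose cells are the vertices, edges and squares of a unit grid, and we give each cell $\sigma$ a \emph{height} $\psi(\sigma)\in[-\infty,\infty)$.

(a) If $\lambda_1,\lambda_2>0$, then $X$ is the quadrant $[0,\infty)^2$. The vertex $k$ has height $\psi_\lambda(k)$. Any other cell has the largest height of its vertices.

(b) If $\lambda_1=0<\lambda_2$, put $u_j(i):=\log(\sqrt{\gamma_{(j,i)}}/\lambda_2^i)$. Then $X$ is the disjoint union of a ray $[0,\infty)$ and of half-strips $S_j=[0,1]\times[0,\infty)$, $j\ge0$.
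\begin{itemize}
\item The vertex $i$ of the ray has height $u_0(i)$.
\item In $S_j$ the vertex $(0,i)$ has height $-\infty$, and $(1,i)$ has height $u_{j+1}(i)$. The rung joining them has height $\max\{u_j(i),u_{j+1}(i)\}$.
\item Any other cell has the largest height of its proper faces.
\end{itemize}
The case $\lambda_2=0<\lambda_1$ is symmetric.

Cells of height $-\infty$ are called \emph{ground} cells. They form the left sides of the half-strips. A face is never higher than its cell, and each component of $X$ is convex. The height $\hgt$ of a path, a finite chain or a finite set of cells is the largest height of a cell occurring in it. Paths run along edges and may have length $0$.

The distance between two cells is the maximum-norm distance between their centers, and it is infinite for cells in different components. At most $(4n+1)^2$ cells lie within distance $n$ of a given cell.

Let $\mathcal C(X)$ be the complex of chains $c=\sum c_\sigma\sigma$, taken modulo ground cells, for which
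\[
\|c\|^2:=\sum|c_\sigma|^2e^{2\psi(\sigma)}<\infty,
\]
with the cellular boundary map. The vectors $\delta_\sigma:=e^{-\psi(\sigma)}\sigma$ form an orthonormal basis, and all matrices are taken in this basis. An operator has \emph{propagation} $n$ if its entries vanish for pairs of cells at distance greater than $n$. The map $\partial$ is bounded and has propagation $\frac12$.

\begin{lemma}\label{iso}
The Koszul complex of $\T-\lambda$ is isomorphic to $\mathcal C(X)$ by bounded invertible maps.
\end{lemma}

\begin{proof}
In case (a) put $b_k:=z^k/\lambda^k$. Then $\|b_k\|=e^{\psi(k)}$ and $(T_i-\lambda_i)b_k=\lambda_i(b_{k+\ve_i}-b_k)$. Send the vertex $k$ to $b_k$. Send the horizontal edge, the vertical edge and the square with lower left corner $k$ to $(b_k/\lambda_1,0)$, $(0,b_k/\lambda_2)$ and $b_k/(\lambda_1\lambda_2)$, respectively. This is a chain isomorphism. Since $\T$ is bounded, $\psi(k+\ve_i)-\psi(k)$ is bounded above. So the height of a cell differs from that of its lower left corner by a bounded amount, and the norms are equivalent.

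In case (b) put $b_{j,i}:=z_1^jz_2^i/\lambda_2^i$, so that $\|b_{j,i}\|=e^{u_j(i)}$ and $T_1b_{j,i}=b_{j+1,i}$. The vectors $b_{j,i}$ and $(0,b_{j,i}/\lambda_2)$ correspond to the vertices and edges of the ray if $j=0$, and to those of the right side of $S_{j-1}$ if $j\ge1$. The rungs and squares of $S_j$ correspond to $(b_{j,i},0)$ and $b_{j,i}/\lambda_2$. The boundary maps agree. The norms are equivalent because $u_{j+1}(i)-u_j(i)$ and $u_j(i+1)-u_j(i)$ are bounded above.
\end{proof}

\begin{definition}\label{P}
For a finite set $A$ of squares, let $\partial A$ be the set of edges that lie in exactly one square of $A$. We say that $X$ has
\begin{enumerate}
\item[(P0)] \emph{no pits} if there is $C$ such that every non-ground vertex $v$ is joined to a vertex of height at most $\psi(v)-1$ by a path of length at most $C$ and height at most $\psi(v)+C$;
\item[(P1)] \emph{no passes} if there is $C$ such that for every $L$ there is $R$ with the following property: for every real $t$, if a path has length at most $L$ and height at most $t$, and its endpoints have height at most $t-C$, then these endpoints are joined by a path of length at most $R$ and height at most $t-1$;
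\item[(P2)] \emph{no peaks} if there is $C$ such that $\hgt(A)\le\hgt(\partial A)+C$ for every nonempty finite set $A$ of squares.
\end{enumerate}
We say that \emph{(P0)} holds \emph{at infinity} if it holds with finitely many exceptional vertices. We say that \emph{(P1)} holds \emph{at infinity} if it holds with finitely many exceptional paths for each $L$.
\end{definition}

Note that (P0) also excludes arbitrarily large plateaus. The origin needs no landscape.

\begin{proposition}\label{origin}
We always have $0\in\sigma_T(\T)$. The pair $\T$ is Fredholm if and only if
\[
\inf_k(\alpha_k+\beta_k)>0\quad\text{and}\quad\inf_{k\ne0}(\alpha_{k-\ve_1}+\beta_{k-\ve_2})>0,
\]
where weights with a negative index are read as $0$. In that case its index is $1$.
\end{proposition}

\begin{proof}
At $\lambda=0$ the Koszul complex is the orthogonal sum of its finite dimensional pieces of multidegree $k$. The piece $k=0$ is $\C$, in degree $0$. The other pieces are exact. On such a piece the eigenvalues of $\Delta$ are $\alpha_{k-\ve_1}^2+\beta_{k-\ve_2}^2$ and, when $k':=k-\ve_1-\ve_2\in\Z_+^2$, also $\alpha_{k'}^2+\beta_{k'}^2$.
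\end{proof}

\section{The Taylor Spectrum and the Essential Spectrum}

\begin{proposition}\label{nec}
If $\mathcal C(X)$ is Fredholm, then \emph{(P0)} and \emph{(P1)} hold at infinity and \emph{(P2)} holds. If $\mathcal C(X)$ is exact, there are no exceptions.
\end{proposition}

\begin{proof}
Let $P$ be the orthogonal projection onto $\ker\Delta$. It has finite rank, and $P=0$ in the exact case. Fix $b>\|\Delta\|$ and put
\[
E:=1-\Delta/b,\qquad h_N:=b^{-1}\sum_{n<N}\partial^*E^n .
\]
There is $\theta<1$ with $\|E^n-P\|\le\theta^n$. Since $\partial^*P=0$, we get $\|\partial^*E^n\|\le\|\partial\|\theta^n$. The operators $E^N$ and $h_N$ have propagation $N$, the operator $E$ commutes with $\partial$, and
\begin{equation}\label{homot}
\partial h_N+h_N\partial=1-E^N .
\end{equation}

If $B$ has propagation $n$, each row and column of $B$ has $\ell^1$-norm at most $(4n+1)\|B\|$. Hence there is $K\ge1$, independent of $N$, which bounds the $\ell^1$-norms of all rows and columns of $h_N$. For a finite chain put $\|c\|_1:=\sum|c_\sigma|e^{\psi(\sigma)}$. Then $\|h_Nc\|_1\le K\|c\|_1$, and
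\[
\|E^N\sigma\|_1\le(4N+1)(\theta^N+\|P\delta_\sigma\|)\,e^{\psi(\sigma)}.
\]
Since $\sum_\sigma\|P\delta_\sigma\|^2<\infty$, for each $\epsilon>0$ there is $N$ such that
\begin{equation}\label{small}
\|E^N\sigma\|_1\le\epsilon e^{\psi(\sigma)}
\end{equation}
for all but finitely many $\sigma$. In the exact case this holds for all $\sigma$.

We also use the following cut estimate. Let $c$ be a finite $1$-chain and $U$ a finite set of non-ground vertices. Suppose that every edge of $c$ with exactly one endpoint in $U$ has height greater than $s$. Only these edges contribute to $\sum_{u\in U}(\partial c)_u$, so
\begin{equation}\label{cut}
\Big|\sum_{u\in U}(\partial c)_u\Big|\le e^{-s}\|c\|_1 .
\end{equation}

\textbf{Pits.} Choose $N$ for $\epsilon=1/(4e)$, and let $v$ be a non-ground vertex satisfying \eqref{small}. Put $c:=h_Nv$ and $s:=\psi(v)+\log(4K)$. Let $U$ be the set of vertices that can be reached from $v$ along edges of $c$ of height at most $s$. Suppose that all vertices in $U$ have height greater than $\psi(v)-1$. Summing the coefficients of $v=\partial c+E^Nv$ over $U$ gives
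\[
1\le e^{-s}Ke^{\psi(v)}+e^{1-\psi(v)}\epsilon e^{\psi(v)}=\tfrac12,
\]
a contradiction. So $U$ contains a vertex of height at most $\psi(v)-1$. It is reached by a simple path in the support of $c$, of length at most $(4N+1)^2$ and height at most $s$. This is (P0).

\textbf{Passes.} Put $C:=1+\log(8K)$. Given $L$, choose $N$ for $\epsilon=1/(4eL)$. Let $p$ be a path from $u$ to $v$ as in (P1), and suppose that its non-ground edges satisfy \eqref{small}. This excludes only finitely many paths. By \eqref{homot}, the chain $c:=E^Np+h_N(v-u)$ has boundary $v-u$, and
\[
\|c\|_1\le\epsilon Le^t+2Ke^{t-C}=\tfrac12e^{t-1}.
\]
It is supported in the box of radius $L+N+1$ about $u$.

Consider the graph formed by the vertices of this box and its edges of height at most $t-1$. Suppose that $u$ and $v$ lie in different components of this graph. The ground vertices of the box all lie in one component, so one of the two components, say $U$, contains no ground vertex. Then \eqref{cut} with $s=t-1$ gives $1\le\frac12$. Hence $u$ and $v$ are joined in the graph by a simple path, whose length is bounded in terms of $L$. This is (P1).

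\textbf{Peaks.} A $2$-cycle has equal coefficients on adjacent squares. It has coefficient $0$ on any square with a non-ground edge on the boundary of $X$. Hence every $2$-cycle is zero, and $E^N\to0$ on $2$-chains.

Let $c$ be the sum of the squares in $A$. By \eqref{homot}, $c=\lim_Nh_N\partial c$. Take the coefficient of a square $\sigma\in A$ and use the bound on the rows of $h_N$. We get $1\le Ke^{\hgt(\partial A)-\psi(\sigma)}$, which is (P2).
\end{proof}

For the converse we first push the grid downhill.

\begin{lemma}\label{G}
Assume that \emph{(P0)} and \emph{(P1)} hold at infinity. Then there are constants $C,R$ and a finite set $F$ of cells, containing all edges incident to its vertices, with the following properties.
\begin{enumerate}
\item[(i)] For each vertex $v\notin F$ there is a path $p_v$ from $v$ to a vertex $Gv$, with $\hgt(p_v)\le\psi(v)+C$ and $\psi(Gv)\le\psi(v)-1$.
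\item[(ii)] For each edge $e=uv\notin F$ there is a path $Ge$ from $Gu$ to $Gv$, with $\hgt(Ge)\le\psi(e)-1$.
\item[(iii)] These paths have length at most $R$, and they lie within distance $R$ of $v$ and $e$, respectively.
\end{enumerate}
If \emph{(P0)} and \emph{(P1)} hold without exceptions, we can take $F=\emptyset$.
\end{lemma}

\begin{proof}
Let $C$ be a positive integer that serves in both (P0) and (P1). Let $G$ fix all ground cells, with $p_v$ trivial for ground $v$.

For a non-ground vertex $v$, apply (P0) $C$ times in succession, stopping if the ground is reached. This gives $p_v$ of length at most $C^2$ and height at most $\psi(v)+C$, with $\psi(Gv)\le\psi(v)-C$.

For a non-ground edge $e=uv$, the path $p_u^{-1}e\,p_v$ has height at most $\psi(e)+C$. Its endpoints have height at most $\psi(e)-C$. Apply (P1) successively with $t=\psi(e)+C,\ \psi(e)+C-1,\dots,\psi(e)$. This gives a path $Ge$ of bounded length and height at most $\psi(e)-1$.

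Only finitely many values of $L$ have been used, and all the paths stay within a bounded distance of the starting cell. So only finitely many cells lead to an exception.
\end{proof}

We let $G$ act on paths by concatenation. As long as the iterates avoid $F$, the path $G^ne$ joins $G^nu$ to $G^nv$, has height at most $\psi(e)-n$, and lies within distance $nR$ of $e$. Its length may be exponential in $n$. In the plane this can be repaired by erasing loops.

\begin{proposition}\label{suf}
If \emph{(P0)} and \emph{(P1)} hold at infinity and \emph{(P2)} holds, then $\mathcal C(X)$ is Fredholm. If there are no exceptions, it is exact.
\end{proposition}

\begin{proof}
Let $C$ serve in Lemma \ref{G} and in (P2). Fix a large integer $n$. The implied constants below do not depend on $n$. We work with absolute chains, ground cells included, and at first only with cells at distance greater than $(n+1)R+2$ from $F$.

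For a vertex $v$, erase the loops from the path $p_vp_{Gv}\cdots p_{G^{n-1}v}$. Let $hv$ be the resulting simple path, traversed backwards, and put $fv:=G^nv$. Then
\[
\partial hv=v-fv,\qquad \hgt(hv)\le\psi(v)+C .
\]
For an edge $e$, let $fe$ be a simple path obtained from $G^ne$ by erasing loops. Then $\partial fe=f\partial e$ and $\hgt(fe)\le\psi(e)-n$. All these paths lie within distance $O(n)$ of the starting cell, so they have length $O(n^2)$.

A finite $1$-cycle $y$ in a component of $X$ bounds a unique finite $2$-chain $c$. This chain lies in the smallest rectangle containing $y$. Its coefficients are winding numbers, so they are at most $\sum_e|y_e|$ in modulus. If $A$ is the support of $c$, then every edge of $\partial A$ occurs in $y$. Therefore (P2) gives
\begin{equation}\label{fill}
\hgt(c)\le\hgt(y)+C .
\end{equation}

Let $he$ be the $2$-chain bounded by the cycle $e-fe-h\partial e$. By \eqref{fill}, $\hgt(he)\le\psi(e)+2C$. For a square $\sigma$ put $f\sigma:=\sigma-h\partial\sigma$. Then $\partial f\sigma=f\partial\sigma$, so \eqref{fill} gives $\hgt(f\sigma)\le\psi(\sigma)-n+C$. The chains $he$ and $f\sigma$ have coefficients $O(n^2)$ and lie within distance $O(n)$ of $e$ and $\sigma$.

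Put $h:=0$ on squares and on the finitely many cells left out above. Since $h$ vanishes on ground cells, it defines an operator on $\mathcal C(X)$. This operator is bounded, because it has bounded entries and finite propagation.

The operator $f:=1-\partial h-h\partial$ is given by the formulas above on all but finitely many cells. On those cells its entries are $O(n^2e^{-n})$ and its propagation is $O(n)$. By the Schur test, $f$ is the sum of a finite rank operator and an operator of norm $O(n^4e^{-n})$. Choose $n$ so that this norm is at most $\frac12$.

The operator $1-f$ maps the closed space $Z$ of cycles into the space of boundaries, and its restriction to $Z$ is Fredholm. So the boundaries have finite codimension in $Z$. If $F=\emptyset$ there is no finite rank term. Then $1-f$ is invertible on $Z$, and every cycle is a boundary.
\end{proof}

Lemma \ref{iso} and Propositions \ref{nec} and \ref{suf} combine to give our first main result. Together with Proposition \ref{origin}, it determines both spectra.

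\begin{theorem}\label{main}
Let $\T$ be any commuting $2$-variable weighted shift with positive weights. Let $\lambda\neq0$, and let $X$ be the landscape of $\T$ at $(|\lambda_1|,|\lambda_2|)$. Then
\begin{enumerate}
\item[(i)] $\lambda\notin\sigma_T(\T)$ if and only if $X$ has no pits, no passes and no peaks;
\item[(ii)] $\lambda\notin\sigma_{Te}(\T)$ if and only if $X$ has no pits at infinity, no passes at infinity, and no peaks.
\end{enumerate}
\end{theorem}

\section{The Fredholm Index}

Since the index is locally constant, it suffices to compute it off the axes. There $X$ is the quadrant.

\begin{definition}
A \emph{valley} at level $t$ is a connected component of the subcomplex $\{\psi\le t\}$ on which $\psi$ is unbounded below.
\end{definition}

\begin{theorem}\label{index}
Let $\lambda_1\lambda_2\ne0$ and let $\T-\lambda$ be Fredholm. For all sufficiently negative $t$, the number $\nu$ of valleys at level $t$ is finite and independent of $t$. We have $H_2=0$, and
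\[
(\dim H_0,\dim H_1)=\begin{cases}(1,0)&\text{if }\nu=0,\\ (0,\nu-1)&\text{if }\nu\ge1.\end{cases}
\]
In particular $\ind(\T-\lambda)=1-\nu$, and $\lambda\notin\sigma_T(\T)$ if and only if $\nu=1$.
\end{theorem}

\begin{proof}
We saw in Proposition \ref{nec} that $H_2=0$. For a function $g$ on the vertices put $dg(uv):=g(v)-g(u)$, and define
\[
\mathcal A:=\Big\{g:\sum_v|g(v)|^2e^{-2\psi(v)}<\infty\Big\},\qquad
\mathcal D:=\Big\{g:\sum_e|dg(e)|^2e^{-2\psi(e)}<\infty\Big\}.
\]
The boundary maps have closed range and the quadrant is simply connected. By duality, $H_0^*$ is the space of constants in $\mathcal A$, and $H_1^*\cong\mathcal D/(\mathcal A+\C)$.

Take $G$ and $F$ from Lemma \ref{G}. For $g\in\mathcal D$ put
\[
Ig(v):=\sum_i\big(g(G^{i+1}v)-g(G^iv)\big),
\]
where the sum continues as long as the iterates are defined. The $i$-th term is the sum of $dg$ along $p_{G^iv}$. As an operator from normalized $1$-cochains to normalized $0$-cochains, it has entries $O(e^{-i})$ and propagation $O(i+1)$. By the Schur test the series converges and $Ig\in\mathcal A$.

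\textbf{Case 1:} $\psi$ is bounded below. Then $\nu=0$, and every orbit $v,Gv,\dots$ reaches $F$. If it does so after $n$ steps, then $\dist(v,F)\le nR$ and $\psi(v)\ge n+\min_F\psi$. So $\psi$ grows at least linearly, and $\mathcal A$ contains all bounded functions. For $g\in\mathcal D$, the function $g+Ig$ takes only the values that $g$ takes on $F$. Hence $\mathcal D=\mathcal A$, $\dim H_0=1$ and $H_1=0$.

\textbf{Case 2:} $\psi$ is unbounded below. Then $\mathcal A$ contains no nonzero constant, so $H_0=0$ and $\dim(\mathcal D/\mathcal A)=\dim H_1+1$. Each of the finitely many vertices of $F$ can be joined to a vertex that is lower by at least $1$. After enlarging $C$ and $R$, we may therefore assume that $Gv$ and $p_v$ are defined for every vertex.

Fix $t<\min_F\psi$. The orbit of a vertex $v$ eventually stays in one valley $V(v)$ at level $t$. If $v$ lies in a valley and $\psi(v)\le t-C$, then $V(v)$ is that valley.

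For $g\in\mathcal D$ put $g^*(v):=\lim_ng(G^nv)=g(v)+Ig(v)$. Then $g^*\circ G=g^*$. If an edge $e=uv$ has height at most $t$, its iterates never meet $F$. So $G^nu$ and $G^nv$ are joined by a simple path of length $O(n^2)$ and height at most $t-n$, and therefore $g^*(u)=g^*(v)$. Thus $g^*$ is constant on each valley, and $g^*(v)$ is its value on $V(v)$.

We obtain a linear map from $\mathcal D$ to the functions on the set of valleys. Its kernel is $\mathcal A$. Indeed, $g\in\mathcal A$ implies $g(G^nv)\to0$, while $g^*=0$ implies $g=-Ig\in\mathcal A$.

The range of this map contains every bounded function $\phi$. To see this, put $g(v):=\phi(V(v))$. If $dg(e)\ne0$, then some iterate $G^ne$ contains an edge of $F$, since otherwise both endpoints of $e$ would descend into the same valley. For the first such $n$ we have $\dist(e,F)\le nR$ and $\psi(e)\ge n+\min_F\psi$. So $\psi$ grows at least linearly on the support of $dg$. Hence $g\in\mathcal D$, and clearly $g^*=g$.

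It follows that the number of valleys is finite and equals $\dim(\mathcal D/\mathcal A)=\dim H_1+1$.
\end{proof}

\begin{example}
Every integer $\le1$ occurs as an index. The value $1$ occurs at the origin when all weights equal $1$. For $n\ge1$ put $\Psi(y):=r\cos(4n\vartheta)$ in polar coordinates on the quadrant. Let $\gamma_k:=e^{2\Psi(k)}$ and $\lambda=(1,1)$.

The function $\Psi$ is Lipschitz, $\|\nabla\Psi\|\ge1$, and its Hessian tends to $0$ at infinity. On each axis $\nabla\Psi$ is the unit vector along that axis. So on any distant box of fixed size, translation by one of $\pm\ve_1,\pm\ve_2$ stays in the quadrant and lowers heights by at least $\frac12$. This gives (P0) and (P1) at infinity.

The reverse translation raises heights. So a highest square of a finite set $A$, if it is distant, has an edge in $\partial A$. The finitely many other squares are at bounded distance from the axes, and hence from $\partial A$ when they belong to $A$. This gives (P2).

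There is one valley in each of the $n$ sectors where $\Psi<0$. Hence $\ind(\T-\lambda)=1-n$. For $n\ge2$, the point $\lambda$ belongs to $\sigma_T(\T)$ through $H_1$ alone.
\end{example}

\section{The Hyponormal Case}\label{hyp}

In this section $d$ is arbitrary and $\T$ is a hyponormal weighted shift. After scaling, we assume that $\|T_i\|\le1$. Then $\gamma_k$ is nonincreasing in each coordinate. We write $|k|:=k_1+\dots+k_d$.

The moments of a subnormal shift are log-convex along every line. Our first step shows that hyponormality gives the same conclusion along lines of nonnegative direction, up to a sublinear error.

\begin{lemma}\label{convex}
Let $m\in\Z_+^d\setminus\{0\}$ and $S\ge1$. There is $C=C(m,S)$ with the following property. Let $a\in\Z_+^d$, let $L\ge1$ be an integer, and put $f(t):=\log\gamma_{a+tm}$ for $t\in\Z_+$. If $\ell$ is an affine function with slope in $[-S,S]$, and $f(0)\le\ell(0)$ and $f(L)\le\ell(L)$, then
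\[
f(t)\le\ell(t)+CL^{3/4}\qquad(0\le t\le L).
\]
\end{lemma}

\begin{proof}
We use only Lemma \ref{six} and the monotonicity of $\gamma$. So we may translate $a$ to $0$ and discard the coordinates in which $m$ vanishes. We may also assume that $L$ is large. Let $A$ be the maximum of $f-\ell$ on $\{0,\dots,L\}$, attained at $t_0$, and assume $A>0$.

For $y\in\mathbb R^d$ put $t(y):=\langle y,m\rangle/\|m\|^2$ and $r(y):=\|y-t(y)m\|$, with Euclidean norms. Since every $m_i\ge1$, we have $y_i\ge(t-r)m_i$. So a lattice point $k$ with $t\ge r$ lies in $\Z_+^d$ and satisfies
\begin{equation}\label{mono}
\log\gamma_k\le f(\lfloor t-r\rfloor).
\end{equation}
Define
\[
\eta:=\ell(t)+L^{-5/4}\,t(L-t)+L^{-3/4}r^2,\qquad g_k:=\gamma_ke^{-\eta(k)}.
\]
The Hessian $(\eta_{ij})$ of the quadratic polynomial $\eta$ is constant. Its entries are $O(L^{-3/4})$, and $\sum m_im_j\eta_{ij}=-2L^{-5/4}$.

Put $m_0:=-|m|$ and $\eta_{0j}=\eta_{j0}:=0$. Apply Lemma \ref{six} with $c_i=m_ie^{-\eta(k+\ve_i)}$ and multiply by $e^{\eta(k)}$. We obtain
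\begin{equation}\label{carl}
\sum_{i,j=0}^dm_im_je^{\eta_{ij}}\,g_{k+\ve_i+\ve_j}\ge0 .
\end{equation}
Since $\sum_{i=0}^dm_i=0$, the sum of the coefficients in \eqref{carl} is
\[
\sum_{i,j=0}^dm_im_je^{\eta_{ij}}=-2L^{-5/4}+O(L^{-3/2})\le-L^{-5/4}.
\]

Choose $b=b(S)$ with $b^2/4\ge3Sb+2$, and put $w:=bL^{3/4}$. If $t_0\le3w$, then $A\le f(0)-\ell(t_0)\le3Sw$ and we are done. So assume $t_0>3w$.

Sum \eqref{carl} over the lattice points $k$ of the cylinder $\{r\le w,\ 2w\le t\le L+2w\}$. In the sum, the terms $g_j$ with $j$ well inside the cylinder have coefficient at most $-L^{-5/4}$. This includes $j=t_0m$. The other terms have bounded coefficients, and their indices lie in a layer $\Gamma$ of bounded thickness around the boundary of the cylinder. Therefore
\begin{equation}\label{maxp}
A-\tfrac14L^{3/4}\le\log g_{t_0m}\le\max_{j\in\Gamma}\log g_j+O(\log L).
\end{equation}

On $\Gamma$ we have $t\ge r$ and $-L^{-5/4}t(L-t)\le L^{3/4}$. Near the two ends of the cylinder, \eqref{mono} gives $\log\gamma_j\le f(0)$ and $\log\gamma_j\le f(L)$, respectively. So there
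\[
\log g_j\le3Sw+L^{3/4}.
\]
Near the side of the cylinder, \eqref{mono} gives $\log\gamma_j\le\ell(t)+A+3Sw$, and we have $r\ge w/2$. So there
\[
\log g_j\le A+(3Sb+1-b^2/4)L^{3/4}\le A-L^{3/4}.
\]
For large $L$ this second bound is too small to satisfy \eqref{maxp}. Hence the first one applies, and $A=O(L^{3/4})$.
\end{proof}

\begin{corollary}\label{slopes}
Given $m\in\Z_+^d\setminus\{0\}$, $s\in\mathbb R$ and $\epsilon\in(0,1]$, there is an integer $L_0\ge1$ with the following property. If $a\in\Z_+^d$, $n\ge L_0$ and $\gamma_{a+nm}\ge e^{ns}\gamma_a$, then
\begin{enumerate}
\item[(i)] $\gamma_{a+Nm}\ge e^{N(s-\epsilon)}\gamma_a$ for all $N\ge n$;
\item[(ii)] $\gamma_{a+nm}\ge e^{L_0(s-\epsilon)}\gamma_{a+(n-L_0)m}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $f$ be as above, let $C:=C(m,|s|+2)$, and write $[p,q]$ for the slope $(f(q)-f(p))/(q-p)$. Let $p<q<p'$, $L:=p'-p$ and $s'\in[s-1,s]$.

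Suppose that $[p,q]\ge s'$ and that $\delta:=2CL^{3/4}/(q-p)\le1$. Then $[p,p']\ge s'-\delta$. Otherwise we could apply Lemma \ref{convex} to the line through $(p,f(p))$ of slope $s'-\delta$, and we would get $[p,q]<s'$.

Suppose instead that $[p,p']\ge s'$. Applying Lemma \ref{convex} to the line through $(p',f(p'))$ of slope $s'$ gives $[q,p']\ge s'-CL^{3/4}/(p'-q)$.

So an interval of length $L'$ can be extended to the right by a factor at most $2$, or cut from the left by a factor at most $2$, with a loss of $O(L'^{-1/4})$ in the lower bound for its slope. Repeated doubling gives (i). For (ii), first cut to the largest length $2^iL_0\le n$, and then halve repeatedly. In both cases the total loss is $O(L_0^{-1/4})$, which is at most $\epsilon$ when $L_0$ is large.
\end{proof}

Let $\rho(m)$ be the spectral radius of $\T^m:=T_1^{m_1}\cdots T_d^{m_d}$, and put
\[
K:=\{\lambda\in\C^d:\ |\lambda^m|\le\rho(m)\ \text{for all }m\in\Z_+^d\}.
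\]
This set is compact and polynomially convex. With any point it contains all points whose coordinates have smaller or equal moduli.

\begin{proposition}\label{spec}
We have $\rho(m)=\lim_N\gamma_{Nm}^{1/2N}$ and $\sigma_T(\T)=K$. Moreover, let $\lambda\in K$, let $I:=\{i:\lambda_i\neq0\}$, and let $\epsilon>0$. Then
\begin{equation}\label{lower}
\gamma_k\ge e^{-\epsilon|k|}|\lambda^{k}|^2\quad\text{for all but finitely many $k$ supported in $I$.}
\end{equation}
\end{proposition}

\begin{proof}
Since $\gamma_{Nm}\le\|\T^{Nm}\|^2$, we have $\limsup\gamma_{Nm}^{1/2N}\le\rho(m)$. Now let $m\neq0$ and $e^s<\rho(m)^2$. For every $n$,
\[
\sup_a\gamma_{a+nm}/\gamma_a=\|\T^{nm}\|^2>e^{ns}.
\]
So Corollary \ref{slopes}(i) gives a point $a$ with $\gamma_{Nm}\ge\gamma_{a+Nm}\ge e^{N(s-\epsilon)}\gamma_a$ for all large $N$. This proves the formula for $\rho(m)$.

To prove \eqref{lower}, assume $I\ne\emptyset$ and put $\kappa:=\min_{i\in I}|\lambda_i|\in(0,1]$. Fix a large integer $q$. For $k$ supported in $I$, let $N:=\lceil|k|/q\rceil$ and $m_i:=\lceil k_i/N\rceil$. Then $m$ ranges over a finite set, $m$ is supported in $I$, $k\le Nm$, and $|Nm-k|\le dN$. For large $|k|$ we get
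\[
\gamma_k\ge\gamma_{Nm}\ge e^{-N}\rho(m)^{2N}\ge e^{-N}|\lambda^{Nm}|^2\ge(e^{-1}\kappa^{2d})^N|\lambda^k|^2 .
\]
Since $N\le2|k|/q$, this gives \eqref{lower} when $q$ is large.

The spectral mapping theorem gives $\sigma_T(\T)\subseteq K$. Conversely, let $\lambda\in K$ and $0<\theta<1$. By \eqref{lower}, $\sum_k|(\theta\lambda)^k|^2/\gamma_k<\infty$. So evaluation at $\theta\lambda$ is bounded on $\cH$, and $H_0\ne0$ at that point. Letting $\theta\to1$ gives $\lambda\in\sigma_T(\T)$.
\end{proof}

\begin{proposition}\label{fred}
If $\lambda\in\inter K$, then $\T-\lambda$ is Fredholm of index $1$.
\end{proposition}

\begin{proof}
Choose $\mu$ with $\mu_i>|\lambda_i|$ for all $i$ and with $e^c\mu\in K$ for some $c>0$. Put $\Theta(k):=\log(\gamma_k/\mu^{2k})$. By \eqref{lower}, $\Theta(k)\ge c|k|$ for large $|k|$. Also $\Theta(k)\le B|k|$ for all $k$, for some constant $B$.

\textbf{Claim.} There is a finite set $\mathcal M\subset\Z_+^d\setminus\{0\}$ with the following property. For every integer $R\geq1$ and all but finitely many $k$, there is $M\in\mathcal M$ such that
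\begin{equation}\label{back}
j\ge M\quad\text{and}\quad\gamma_j\ge4\mu^{2M}\gamma_{j-M}\qquad(j\in\Z_+^d,\ |j-k|\le R),
\end{equation}
where $|j-k|$ is the $\ell^1$-distance.

To see this, fix an integer $q>d$ with $cq\ge2dB+4$. Put $N:=\lfloor|k|/q\rfloor$ and $m_i:=\lfloor k_i/N\rfloor$. Then $0<|m|\le2q$ and $|k-Nm|\le dN$. Put $n:=N-R$ and $a:=j-nm$. Then $a\in\Z_+^d$, and $|a|\le2dN$ when $|k|$ is large. Hence
\[
\Theta(j)-\Theta(a)\ge c(qN-R)-2dBN\ge3n .
\]
Apply Corollary \ref{slopes}(ii) with $s=3+\log\mu^{2m}$ and $\epsilon=1$. It gives \eqref{back} with $M=L_0m$. Here $L_0$ depends only on $m$, and $m$ ranges over a finite set. This proves the Claim.

For $M\in\mathcal M$ write $z^M-\lambda^M=\sum_i(z_i-\lambda_i)p_i(z)$. Let $Q_M$ be exterior multiplication by $(p_1(\T),\dots,p_d(\T))$. Then $\partial Q_M+Q_M\partial=\T^M-\lambda^M$.

Let $k$ and $M$ satisfy \eqref{back}, and let $x$ be a Koszul chain involving only monomials $z^j$ with $|j-k|\le R-1$. Then $x':=z^{-M}x$ is a chain, $\partial x'=z^{-M}\partial x$, and
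\[
\|x'\|\le\frac{\|x\|}{2\mu^M},\qquad\|\partial x'\|\le\frac{\|\partial x\|}{2\mu^M},\qquad
x=\partial Q_Mx'+Q_M\partial x'+\lambda^Mx' .
\]
Take the inner product of the last identity with $x$, and use $\|\lambda^Mx'\|\le\frac12\|x\|$. We get
\begin{equation}\label{local}
\|x\|\le C_0(\|\partial x\|+\|\partial^*x\|),
\end{equation}
where $C_0:=\max_{M\in\mathcal M}\|Q_M\|/\mu^M$ does not depend on $R$.

Let $\chi(t):=\cos(\pi t/2)$ for $|t|\le1$, and $\chi(t):=0$ otherwise. For a positive integer $n$ and $p\in\Z_+^d$, let $\chi_p$ multiply $z^j$ by $\prod_i\chi(j_i/n-p_i)$. Then $\sum_p\chi_p^2=1$. These multipliers have bounded overlap and Lipschitz constant $O(1/n)$, so
\[
\sum_p\big(\|[\partial,\chi_p]x\|^2+\|[\partial^*,\chi_p]x\|^2\big)=O(n^{-2})\|x\|^2 .
\]
Take $R=dn+1$. Then \eqref{local} applies to $\chi_px$ for all but finitely many $p$. Summing over $p$, we obtain for every chain $x$
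\[
\|x\|^2\le C_1\langle\Delta x,x\rangle+C_1n^{-2}\|x\|^2+\|\Pi x\|^2,
\]
where $\Pi$ has finite rank and $C_1$ does not depend on $n$. Taking $n$ large shows that $\Delta$ is Fredholm.

The set $\inter K$ is connected and contains $0$. At $0$ the Koszul complex splits by multidegree. All pieces are exact except the piece $\C$ of multidegree $0$. So the index is $1$.
\end{proof}

Every boundary point of $\inter K$ is a limit of points of index $1$. It is also a limit of points outside $K$, where the index is $0$. So it belongs to $\sigma_{Te}(\T)$. Moreover, every point of $K$ with nonzero coordinates lies in the closure of $\inter K$. We have proved our second main result.

\begin{theorem}\label{hmain}
Let $\T$ be a hyponormal $d$-variable weighted shift. Then
\begin{enumerate}
\item[(i)] $\sigma_T(\T)=K=\{\lambda:|\lambda^m|\le\lim_N\gamma_{Nm}^{1/2N}\text{ for all }m\in\Z_+^d\}$;
\item[(ii)] $\sigma_{Te}(\T)$ contains the boundary of $\inter K$, is contained in the boundary of $K$, and coincides with both off the coordinate hyperplanes;
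\item[(iii)] the index is $1$ on $\inter K$, and $0$ at every other Fredholm point.
\end{enumerate}
\end{theorem}

\begin{corollary}
If $\sigma_T(\T)$ has nonempty interior, there is a subnormal weighted shift with the same Taylor spectrum as $\T$, and with the same essential spectrum and index off the coordinate hyperplanes.
\end{corollary}

\begin{proof}
Take a probability measure whose support is $\{(|\lambda_1|^2,\dots,|\lambda_d|^2):\lambda\in K\}$. Its moments $\gamma'_k$ are positive, and they define a subnormal shift by Theorem \ref{berger}. We have $\lim_N(\gamma'_{Nm})^{1/2N}=\max_K|\lambda^m|=\rho(m)$. Now apply Theorem \ref{hmain} to both shifts.
\end{proof}

For $d=2$ we can complete the picture. The restriction of $T_1$ to the $j$-th row is a unilateral shift with nondecreasing weights. Its norm is $r_j:=\lim_i\alpha_{(i,j)}=\lim_i\gamma_{(i,j)}^{1/2i}$, and its essential spectrum is the circle of radius $r_j$. The monotonicity of $\gamma$ gives $r_0\ge r_1\ge\cdots$. Put
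\[
r_\infty:=\lim_jr_j,\qquad r_*:=\sup\{|\lambda_1|:\lambda\in\inter K\},
\]
with $r_*:=0$ if $\inter K=\emptyset$. Evaluations at interior points of $K$ are bounded on every row, so $r_*\le r_\infty$.

\begin{theorem}\label{axes}
Let $\T$ be a hyponormal $2$-variable weighted shift. Then $(\lambda_1,0)\in\sigma_{Te}(\T)$ if and only if
\[
|\lambda_1|\in[r_*,r_\infty]\cup\{r_0,r_1,r_2,\dots\}.
\]
The symmetric statement holds on the other axis.
\end{theorem}

\begin{proof}
Assume $\lambda_1\ge0$.

\textbf{Case 1:} $\lambda_1\le r_*$. If $\lambda_1<r_*$, then $(\lambda_1,0)\in\inter K$, and this is a Fredholm point. The point $(r_*,0)$ is on the boundary of $\inter K$ if that set is nonempty. If $\inter K$ is empty, then $r_*=0$. In that case the origin is not a Fredholm point, because it would have index $1$ and so would be interior to $K$.

\textbf{Case 2:} $r_*<\lambda_1<r_\infty$. The vectors $y_j:=\sum_i\lambda_1^ie_{(i,j)}/\sqrt{\gamma_{(i,j)}}$ belong to $\cH$ and are mutually orthogonal. They satisfy $T_1^*y_j=\lambda_1y_j$, $T_2^*y_{j+1}=y_j$ and $T_2^*y_0=0$.

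Suppose that $(\lambda_1,0)$ is a Fredholm point. Then the column with entries $(T_1-\lambda_1)^*$ and $T_2^*$ is bounded below modulo a finite dimensional kernel. So there is $c>0$ with $\|y_j\|\ge c\|y_{j+1}\|$ for all large $j$. For $0<\epsilon<c$, the vector $\sum_j\epsilon^jy_j$ is a joint eigenvector of $(T_1^*,T_2^*)$ with eigenvalue $(\lambda_1,\epsilon)$. Hence $(\lambda_1,\epsilon)\in K$, which contradicts $\lambda_1>r_*$. Since $\sigma_{Te}(\T)$ is closed, it contains $[r_*,r_\infty]\times\{0\}$.

\textbf{Case 3:} $\lambda_1>r_\infty$. If $\lambda_1$ is not one of the $r_j$, then $T_1-\lambda_1$ is a Fredholm operator, and so the pair is Fredholm.

Otherwise choose $j$ with $\lambda_1=r_j>r_{j+1}$. The Koszul complex has a direct summand which is the mapping cone of $T_2$, acting from the complex of $T_1-\lambda_1$ on row $j$ to that on row $j+1$. The first of these complexes is not Fredholm and the second is exact. So the cone is not Fredholm.
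\end{proof}

\begin{remark}
If $\T$ is subnormal, the Berger measures of the rows $j\ge1$ are mutually absolutely continuous. So $r_1=r_2=\dots=r_*$, and at most one extra circle appears on each axis. For hyponormal pairs, Theorem \ref{axes} accounts for the disconnected essential spectra of \cite{CY2}, and it shows that nothing else can occur.
\end{remark}

By Theorem \ref{hmain}, the essential spectrum of a hyponormal shift has empty interior. Our last example shows that joint hyponormality cannot be replaced here by subnormality of the components.

\begin{example}\label{sep}
Let $n$ range over the numbers $2^{4^j}$, $j\ge1$, and let $\gamma_k$ be the normalized multiple of
\[
e^{k_1}+e^{k_2}+\sum_n\exp\big(-n+k_1+k_2-k_1k_2/n^2\big).
\]
Along each row and column, $\gamma$ is a positive combination of geometric sequences with ratios at most $e$. So $T_1$ and $T_2$ are bounded, commuting and subnormal.

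Fix $y\in(0,1)^2$ and let $k$ stay within a bounded distance of $n^2y$. As $n\to\infty$, the term with index $n$ dominates the sum of all the others. Hence $\alpha_k^2\to e^{1-y_2}$ and $\beta_k^2\to e^{1-y_1}$. At $\lambda=(e^{(1-y_2)/2},e^{(1-y_1)/2})$ the landscape therefore has arbitrarily large and arbitrarily flat plateaus, and (P0) fails at infinity. By Theorem \ref{main},
\[
\sigma_{Te}(\T)\supseteq\{\lambda:\ 1\le|\lambda_1|,|\lambda_2|\le\sqrt e\,\}.
\]
\end{example}

\end{document}
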